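\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}

\title[From one house to interacting houses]{Logarithmic scaling of selective sweeps:\\ from one house to interacting houses}
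\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a logarithmic scale, a selective sweep in a Moran population of size $N$ has the shape of a house. Boenkost, Hermann, T\'obi\'as and Wakolbinger proved this for selection strengths $\ph_N=N^{-b+o(1)}$ with $b<1$. We extend their theorem to the whole range $1/N\ll\ph_N\ll1$ and determine its error. The roof is accurate to order $1/\log N$. The Skorokhod $M_1$ distance to the house is $(\log\log(1/\ph_N)+\Gamma_N)/(2\log N)$, where $\Gamma_N$ is asymptotically Gumbel distributed. We then admit recurrent mutations in the Gerrish--Lenski regime and show that the contending families converge to a Poissonian system of interacting houses. This holds in the same range of $\ph_N$ and requires only a finite mean of the fitness increments. It proves the clonal interference conjecture of the same authors, with a corrected arrival rate. The main tool is Fisher's fundamental theorem of natural selection.
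\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A mutant family with a small selective advantage $s$ is governed by genetic drift while its size is below $1/s$, and by selection above that size. If it is destined to fix in a population of size $N$, it passes the level $1/s$ after a time of order $1/s$ and then needs about $s^{-1}\log(Ns)$ generations to become macroscopic, see \citet{Barton}. The former resident goes through the same stages in reverse order. In a plot of logarithmic sizes against time, the two drift stages form the walls of a house and the two exponential stages form its roof.

\citet[Theorem~2.5]{BHTW} made this picture rigorous for the Moran model with $s=a\ph_N$ and $-\log_N\ph_N\to b\in[0,1)$. They obtained convergence in probability, uniformly on the roof and in the Skorokhod $M_1$ topology over the whole sweep. We strengthen this ``house theorem'' in three respects.

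\subsubsection*{The range of selection}
The heuristics above only require $Ns\to\infty$. For the quasi-weak regime $b=1$, a rescaled version of the roof is conjectured in \citet[Section~5.4]{BHTW}, provided that $-\log_N\ph_N$ tends to $1$ slowly enough. Our theorems hold whenever $\ph_N\to0$ and $N\ph_N\to\infty$, so no such proviso is needed.

\subsubsection*{The size of the error}
Theorem~\ref{thm:one} gives the optimal rate for the roof and a limit law for the $M_1$ distance. This distance is determined by a single event, the largest relative setback that the mutant suffers while climbing the wall.

\subsubsection*{Clonal interference}
If beneficial mutations recur at a rate of order $1/\log(N\ph_N)$, the sweeps overlap. This is the regime of \citet{GL}. Conjecture~5.1 of \citet{BHTW} predicts that the houses then arrive at Poisson times and interact through kinks in their roofs. Theorem~\ref{thm:many} proves this and extends it to quasi-weak selection. The main difficulty is that of order $1/\ph_N$ unsuccessful mutations occur during each sweep. They can hit one another's offspring, and their fitness increments may have infinite variance.

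\subsubsection*{Related work}
For strong selection, $\ph_N\equiv1$, the limit of Poissonian interacting trajectories was found by \citet{HGSTW}. In that case the number of mutations per sweep stays tight. For moderate selection with equal fitness increments, \citet{US} proved Poisson convergence of the sweep times for mutation rates $o(1/\log N)$, at which sweeps do not overlap. Piecewise linear limits of logarithmic sizes go back to \citet{DM}; see also \citet{CMT}. The decomposition of the mean fitness on which we rely is a form of the fundamental theorem of \citet{Fisher}. It was used for Moran models by \citet{YEC}.

The sum of two Gumbel variables that we find in the fixation time is to be expected. \citet{HS} obtained a weighted version for fixed $s$, and \citet{EPW} estimated the mean and variance of the fixation time in the diffusion approximation. Describing the onset of a sweep by the martingale limit of a branching process is also a classical device, see e.g.\ \citet{BHKK}.

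\subsubsection*{Structure of the paper}
Section~\ref{sec:results} contains the models and results. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one} and Theorem~\ref{thm:many} in Section~\ref{sec:many}. These two sections can be read independently. Section~\ref{sec:disc} discusses what remains open.

\section{Model and main results}\label{sec:results}

Our only assumption on the strength of selection $\ph=\ph_N$ is
\begin{equation}\label{eq:range}
\ph_N\to0\quad\text{and}\quad N\ph_N\to\infty .
\end{equation}
We put
\[
\alpha:=N\ph,\qquad L:=\log\alpha,\qquad b_N:=-\log_N\ph,
\]
so that $L=(1-b_N)\log N$. Limits refer to $N\to\infty$, inequalities are asserted for large $N$, and w.h.p.\ means with probability tending to $1$. We write $\OP(1)$ for a tight sequence and $\oP(1)$ for a sequence that tends to $0$ in probability. By $\Gamma,\Gamma'$ we denote independent random variables with distribution function $\exp(-e^{-z})$.

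The \emph{completed graph} of a c\`adl\`ag function is its graph together with the vertical segments at its jumps. The distance $d_{M_1}(f,g)$ is the infimum of $\sup_u|\pi_f(u)-\pi_g(u)|$ over all continuous, order preserving parametrizations $\pi_f,\pi_g$ of the two completed graphs, where $|\cdot|$ is the Euclidean norm. On the space $\mathcal D$ of c\`adl\`ag functions on $[0,\infty)$, $M_1$ convergence means convergence on $[0,t]$ for each continuity point $t$ of the limit. See \citet[Chapter~12]{Whitt}.

\subsection{A single sweep}

\begin{definition}\label{def:two}
Fix $a>0$ and let $s:=a\ph$. The number $X_1$ of mutants starts in $1$. It jumps from $k$ to $k+1$ at rate $(1+s)k(N-k)/N$ and to $k-1$ at rate $k(N-k)/N$. We set $X_1(t):=0$ for $t<0$ and $X_0:=N-X_1$, and write $\cT$ for the time at which $X_1$ hits $N$. The logarithmic sizes are
\[
H_i^N(t):=\log_N^+X_i\big(t\ph^{-1}\log N\big),\qquad t\in\R,\ i=0,1.
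\]
For $b\in[0,1]$, the \emph{house} with walls of height $b$ is given by
\[
h_1^b(t):=\min(b+at,1)\,\1_{\{t\ge0\}},\qquad h_0^b(t):=\min(2-b-at,1)\,\1_{\{t<2(1-b)/a\}}.
\]
\end{definition}

\begin{theorem}\label{thm:one}
Assume \eqref{eq:range}. Conditionally on $\{\cT<\infty\}$, and for $i\in\{0,1\}$,
\begin{itemize}
\item[I.1)] $s\cT-2\log(Ns)$ converges in distribution to $\Gamma+\Gamma'$,
\item[I.2)] $\displaystyle\sup_{t\in\R}\big|H_i^N(t)\vee b_N-h_i^{b_N}(t)\vee b_N\big|=\OP(1)/\log N$,
\item[II)] $2\log N\cdot d_{M_1}(H_i^N,h_i^{b_N})-\log\log(1/\ph)$ converges in distribution to $\Gamma$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}[a)]
\item If $b_N\to b\in[0,1]$, part II gives $H_i^N\to h_i^b$ in the $M_1$ topology, in probability. For $b<1$, part I gives $\ph\cT/\log N\to2(1-b)/a$ and uniform convergence away from the jumps, which holds on all of $\R$ if $b=0$. This recovers \citet[Theorem~2.5]{BHTW}.
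\item Part I.2 can be rewritten as
\[
\sup_{t\in\R}\Big|\frac{\big(H_i^N((1-b_N)t)-b_N\big)^+}{1-b_N}-h_i^0(t)\Big|=\frac{\OP(1)}{\log(N\ph)} .
\]
Together with the case $b=1$ of a), this proves both conjectures in \citet[Section~5.4]{BHTW}.
\item No deterministic centring improves the rate in I.2. Indeed, Proposition~\ref{prop:phases} shows that $\log X_1(\frac3{4s}\log(Ns))$, suitably centred, converges in distribution to $-\Gamma$.
\end{enumerate}
\end{remark}

\subsection{Recurrent mutations}
Let $\lambda_N\to\lambda\in(0,\infty)$, and let $\gamma$ be a probability measure on $[0,\infty)$ with
\[
0<\bar a:=\int a\,\gamma(\mathrm da)<\infty .
\]

\begin{definition}\label{def:many}
Types $i\in\N_0$ are numbered in order of appearance. Type $i$ has fitness $\ph m_i$ and size $X_i(t)$. Initially all $N$ individuals have type $0$, and $m_0=0$.
\begin{itemize}
\item For $i\ne j$, an individual of type $j$ is replaced by one of type $i$ at rate $\frac1N\big(1+\ph(m_i-m_j)^+\big)X_iX_j$.
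\item At rate $\lambda_N/L$ a uniformly chosen individual mutates and founds a new type $i$. If its former type was $p(i)$, then $m_i:=m_{p(i)}+A_i$, where $A_i$ is an independent draw from $\gamma$.
\end{itemize}
Fix any sequence $K_N\to\infty$ with $\log K_N=o(L)$. A type $i\ge1$ is a \emph{contender} if $X_i$ ever reaches $K_N/\ph$. We list the contenders as $i_1<i_2<\cdots$ and put $i_0:=0$.
\end{definition}

To keep both walls and roofs visible throughout the range \eqref{eq:range}, we measure them in different units:
\[
\psi_N(x):=\begin{cases}\log(\ph x)/L,&x\ge1/\ph,\\ \log(\ph(x\vee1))/\log(1/\ph),&x<1/\ph.\end{cases}
\]
Thus the sizes $1$, $1/\ph$ and $N$ have heights $-1$, $0$ and $1$. The rescaled trajectories and the rescaled mean fitness are
\[
\mathsf H_n^N(t):=\psi_N\big(X_{i_n}(tL/\ph)\big),\qquad F^N(t):=\frac1N\sum_im_iX_i(tL/\ph).
\]

\begin{definition}[Interacting houses]\label{def:limit}
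Let $(\mathsf T_n,\mathsf A_n)_{n\ge1}$, ordered by time, be the points of a Poisson process on $[0,\infty)^2$ with intensity
\[
\Lambda(\mathrm dt,\mathrm da):=\lambda\dd t\;a\,\gamma(\mathrm da).
\]
Put $\mathsf T_0:=0$ and $\ell_0:\equiv0$. Recursively, with $\mathsf G_{n-1}:=\max_{j<n}\ell_j$ and primes denoting right derivatives, let
\[
\mathsf m_n:=\mathsf G_{n-1}'(\mathsf T_n)+\mathsf A_n,\qquad \ell_n(t):=\mathsf G_{n-1}(\mathsf T_n)-1+\mathsf m_n(t-\mathsf T_n).
\]
Set $\mathsf G:=\sup_n\ell_n$, $\mathsf F:=\mathsf G'$, $z_n:=1+\ell_n-\mathsf G$ and $\zeta_n:=\inf\{t>\mathsf T_n:z_n(t)\le0\}$. Finally,
\[
\mathsf H_n(t):=z_n(t)\ \text{ for }t\in[\mathsf T_n,\zeta_n),\qquad \mathsf H_n(t):=-1\ \text{ otherwise.}
\]
\end{definition}

By convexity $\ell_n\le\mathsf G_{n-1}-1$ on $[0,\mathsf T_n]$, so $\mathsf G=\mathsf G_{n-1}$ in a neighbourhood of this interval. In particular $\mathsf G$ is convex and piecewise linear, the $z_n$ are concave, and a.s.\ no $\mathsf T_n$ is a kink of $\mathsf G$. For $n\ge1$ the trajectory $\mathsf H_n$ jumps to $0$ at time $\mathsf T_n$ and starts with slope $\mathsf A_n$. When a trajectory arrives at height $1$ with slope $v$, then $\mathsf F$ jumps by $v$, so all trajectories of positive height lose $v$ in slope. A trajectory that returns to $0$ drops to $-1$ for good. Up to scaling, these are the rules of \citet[Section~5.2]{BHTW}, and the positive parts $\mathsf H_n^+$ follow the dynamics of \citet{HGSTW}.

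\begin{theorem}\label{thm:many}
Assume \eqref{eq:range}. Then
\[
(F^N,\mathsf H_0^N,\mathsf H_1^N,\dots)\overset d\longrightarrow(\mathsf F,\mathsf H_0,\mathsf H_1,\dots)\quad\text{in }\mathcal D^{\N},
\]
where each factor carries the $M_1$ topology.
\end{theorem}

Let $\chi_b(y):=b(1+y)$ for $y\in[-1,0]$ and $\chi_b(y):=b+(1-b)y$ for $y\in[0,1]$.

\begin{cor}\label{cor:conj}
Let $\ph_N\to0$ and $b_N\to b\in[0,1)$. Take the mutation rate $\lambda_0/\log N$ with $\lambda_0>0$, and $K_N=\log N$. Then the processes $\log_N^+X_{i_n}(t\ph^{-1}\log N)$, $n\ge0$, converge jointly in distribution, in the $M_1$ topology, to $\chi_b(\mathsf H_n(t/(1-b)))$, $n\ge0$, with $\lambda=(1-b)\lambda_0$. These houses have walls of height $b$, arrive at rate $\lambda_0\bar a$, and have initial slopes with law $a\gamma(\mathrm da)/\bar a$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:many} with $\lambda_N=(1-b_N)\lambda_0$, and note that $\log_N^+=\chi_{b_N}\circ\psi_N$. The maps $\chi_{b_N}$ are nondecreasing and $1$-Lipschitz, and they converge uniformly to $\chi_b$. Hence they preserve $M_1$ convergence, as do the time changes $t\mapsto t/(1-b_N)$.
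\end{proof}

\begin{remark}
Corollary~\ref{cor:conj} is Conjecture~5.1 of \citet{BHTW} with one correction. The arrival rate is given there as $\lambda_0$, which is right only if $\bar a=1$. We read the factor $N^b$ in their threshold for contenders as $1/\ph_N$. As in \citet{HGSTW}, the family of a mutant consists of its descendants that carry no further mutation.
\end{remark}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

\subsection{Strategy of the proof}
We cut the sweep at the points where the mutant and the resident have size about $\sqrt{N/s}$. The two outer pieces are branching processes up to a negligible time change. On the middle piece the logarithm of the odds $X_1/X_0$ is nearly linear. For part II we show that the $M_1$ distance is essentially half the largest setback of $H_1^N$, whose law can be computed.

Let $\P^*:=\P(\,\cdot\mid\cT<\infty)$. Under this measure $X_1$ is again a Markov chain. Put $L_s:=\log(Ns)$ and $\xi_i(t):=sX_i(t/s)$. Let $\tau$ be the time at which $\xi_1$ hits $y:=s\lceil e^{L_s/2}/s\rceil$.

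\begin{prop}[The roof]\label{prop:phases}
The following hold under $\P^*$.
\begin{enumerate}[a)]
\item $\tau-L_s/2\overset d\to\Gamma$, and $\sup_{0\le t\le\tau}|\log^+\xi_1(t)-t|=\OP(1)$.
\item $\sup_{0\le t\le L_s}\big|\log\frac{\xi_1(\tau+t)}{\xi_0(\tau+t)}-(t-L_s/2)\big|=\oP(1)$.
\item $s\cT-\tau-3L_s/2\overset d\to\Gamma'$, and w.h.p.\ $\xi_0\le e^{3L_s/4}$ from time $\tau+L_s$ on.
\end{enumerate}
\end{prop}

\begin{prop}[The largest setback]\label{prop:setback}
Let $R:=\max_{0\le u\le t}\log(X_1(u)/X_1(t))$. Under $\P^*$ we have $R-\log\log(1/s)\overset d\to\Gamma$.
\end{prop}

\subsection{Proof of Propositions~\ref{prop:phases} and~\ref{prop:setback}}
We use standard facts on linear birth--death processes \citep[Chapter~III]{AN}. Let $B_+(t)$ be $s$ times the size at time $t/s$ of such a process with birth rate $1+s$ and death rate $1$. Define $B_-$ in the same way with the rates interchanged. For one ancestor,
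\begin{equation}\label{eq:bd}
\P(B_+(t)>0)=\frac s{1+s-e^{-t}},\qquad \P(B_-(t)>0)=\frac s{(1+s)e^t-1}.
\end{equation}
The martingale $e^{-t}B_+(t)$ converges a.s.\ and in $L^2$ to a limit $W$ with mean $s$ and variance $(2+s)s$. Given survival, $W$ is exponential with mean $1+s$.

\begin{proof}[Proof of Proposition~\ref{prop:phases}]
a) We first prove both claims for $B_+$ under $\P^+:=\P(\,\cdot\mid\text{survival})$, with $\tau_+$ the hitting time of $y$. We have $W=e^{-\tau_+}W'$, where $W'$ is the martingale limit of the process restarted in $y$. Without conditioning, $W'$ has mean $y$ and variance $(2+s)y$, and the restarted process survives w.h.p. Thus $W'/y\to1$ in probability, and
\[
\tau_+-L_s/2=-\log W+\oP(1)\overset d\to\Gamma .
\]
Let $c\ge1$. The survival probability is at least $s/2$, so Doob's inequality gives $\P^+(\sup_te^{-t}B_+(t)\ge e^c)\le2e^{-c}$. For $\sigma:=\inf\{t\ge c:B_+(t)\le e^{t-c}\}$, optional stopping and \eqref{eq:bd} give
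\[
\E[W;\sigma<\infty]\le e^{-c}\,\P(B_+(c)>0)\le2se^{-c}.
\]
Consequently $\P^+(\sigma<\infty)\le\P^+(W\le e^{-c/2})+4e^{-c/2}\le5e^{-c/2}$. Outside these two events we have $|\log^+B_+(t)-t|\le c$ for all $t\ge0$.

Up to the hitting time of $y$, the jump chains of $\xi_1$ under $\P^*$ and of $B_+$ under $\P^+$ have the same law. Both are the same random walk conditioned to hit $y$ before $0$. The holding times of $\xi_1$ are those of $B_+$ divided by $1-X_1/N\ge1-y/(Ns)$. The two clocks therefore differ by $\OP(L_se^{-L_s/2})$, and a) follows.

b) From the state $y$ fixation has probability at least $1-(1+s)^{-y/s}\to1$. Hence we may drop the conditioning in b) and c). Let $Q(t):=\xi_1(\tau+t)/\xi_0(\tau+t)$, so that $\log Q(0)=-L_s/2+o(1)$. With $\omega:=1/X_0+1/X_1$ and $X_0,X_1\ge2$, the process $\log Q$ jumps by $\omega+O(\omega^2)$ at rate $(1+s)/(s\omega)$ and by $-\omega+O(\omega^2)$ at rate $1/(s\omega)$. Its drift is $1+O(\omega/s)$, and its predictable quadratic variation grows at rate $O(\omega/s)$. Moreover
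\[
\omega/s=e^{-L_s}(2+Q+1/Q).
\]
Stop at time $L_s$, or earlier if $|\log Q(t)-\log Q(0)-t|$ exceeds $1$. Up to then $X_0,X_1\ge2$, and the integral of $\omega/s$ is $O(e^{-L_s/2})$. By Doob's inequality the stopped deviation tends to $0$ uniformly in probability. This proves b).

c) By b), $\xi_0(\tau+L_s)=(1+\oP(1))e^{L_s/2}$. Since $\xi_0$ is a supermartingale, it stays below $e^{3L_s/4}$ w.h.p. It is then a time change of $B_-$ with speed $1-O(e^{-L_s/4})$. By \eqref{eq:bd}, the process $B_-$ with $n\sim e^{L_s/2}/s$ ancestors is extinct at time $L_s/2+z$ with probability
\[
\Big(1-\frac s{(1+s)e^{L_s/2+z}-1}\Big)^n\to\exp(-e^{-z}).
\]
The time change alters the extinction time by $\OP(L_se^{-L_s/4})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:setback}]
Fix $z\in\R$, and put $w:=\log(1/s)$ and $c:=we^z$. The event $\{R<\log c\}$ says that, for each $k<N$, the chain avoids $j=j(k):=\lfloor k/c\rfloor$ between its first visits to $k$ and to $k+1$. The function $\mathfrak h(k):=1-(1+s)^{-k}$ is harmonic for $X_1$. By the strong Markov property, $\P^*(R<\log c)=\prod_{k=1}^{N-1}(1-q_k)$ with
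\[
q_k=\frac{\mathfrak h(k+1)-\mathfrak h(k)}{\mathfrak h(k+1)-\mathfrak h(j)}\cdot\frac{\mathfrak h(j)}{\mathfrak h(k)}=\frac s{(1+s)^{k+1-j}-1}\cdot\frac{\mathfrak h(j)}{\mathfrak h(k)} .
\]
We have $j\le k/2$, $\mathfrak h(j)\le sk/c$ and $\mathfrak h(k)\ge sk/(1+sk)$. Hence, for an absolute constant $C$,
\[
q_k\le\frac{s(1+sk)}{c\,(e^{sk/4}-1)}\le\frac{Ce^{-sk/8}}{ck}.
\]
Thus $\max_kq_k\to0$, and the indices outside $[w^2,1/(sw)]$ contribute $O((\log w)/w)$ to $\sum_kq_k$. On this interval, which lies below $N$, we have $q_k\sim1/(ck)$ uniformly. So $\sum_kq_k\to e^{-z}$, and the product tends to $\exp(-e^{-z})$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:one}}
1. Under $\P^*$ the times $\tau$ and $s\cT-\tau$ are independent. Part I.1 therefore follows from Proposition~\ref{prop:phases} a) and c). Since $\xi_0+\xi_1=e^{L_s}$, the three parts of that proposition also give
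\[
\sup_{t\ge0}|\log^+\xi_1(t)-\min(t,L_s)|=\OP(1).
\]
Replacing $sX_1$ by $\ph X_1$ and $L_s$ by $L$ changes this by at most $2|\log a|$. This proves I.2 for $i=1$.

2. For part II we stretch both axes by $\log N$. With $w:=\log(1/\ph)$, the functions $H_1^N$ and $h_1^{b_N}$ become
\[
f(t):=\log^+X_1(t/\ph),\qquad g(t):=(w+\min(at,L))\1_{\{t\ge0\}}.
\]
By step 1, $C:=\sup_{t\ge0}|f(t)\vee w-g(t)|$ is tight. Put $t_0:=(C+1)/a$. W.h.p.\ $L\ge C+1$ and $R/2\ge2C+1$. We claim that on this event
\begin{equation}\label{eq:sandwich}
R/2\le d_{M_1}(f,g)\le\sqrt{R^2/4+t_0^2}.
\end{equation}

Two points of the graph of $f$ that realize the setback $R$ are matched with points of the completed graph of $g$ whose heights are in nondecreasing order. This gives the lower bound.

For the upper bound, note that $f\le w+2C+1$ on $[0,t_0]$ and $|f-g|\le C$ on $[t_0,\infty)$. On the negative axis the graphs coincide. Now traverse the completed graph of $f$ from $(0,0)$ to $(t_0,f(t_0))$. If $\bar y$ is the largest height seen so far, match the current point with $(0,(\bar y-R/2)^+)$, which lies on the wall of $g$. The current height belongs to $[(\bar y-R)^+,\bar y]$, so the two heights differ by at most $R/2$. Next keep the point $(t_0,f(t_0))$ fixed and move its partner to $(t_0,g(t_0))$. By monotonicity the heights still differ by at most $\max(R/2,C)=R/2$. From then on match points with equal times. The time coordinates never differ by more than $t_0$, which proves \eqref{eq:sandwich}.

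Since $R\to\infty$ in probability and $t_0$ is tight, $2d_{M_1}(f,g)=R+\oP(1)$. Proposition~\ref{prop:setback} now yields part II for $i=1$.

3. For $i=0$ we use time reversal, as do \citet{BHTW} for the right wall. Consider paths $(k_0,\dots,k_n)$ in $\{1,\dots,N-1\}$ from $1$ to $N-1$. The map $(k_j)\mapsto(N-k_{n-j})$ is an involution on these paths. It preserves the numbers of upward and of downward steps, and the holding rates in $k$ and $N-k$ agree. Hence under $\P^*$ the process $t\mapsto X_0((\cT-t)-)$ has the law of $X_1$.

So the completed graph of $H_0^N$ is the mirror image of that of a copy of $H_1^N$, and the same relation holds between $h_0^{b_N}$ and $h_1^{b_N}$. By I.1 the two axes of reflection are $\OP(1)$ apart in the stretched coordinates. This proves I.2 for $i=0$. In \eqref{eq:sandwich} it only adds a tight amount to $t_0$, so II follows as well. \qed

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

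\subsection{Strategy of the proof}
Fisher's theorem shows that the mean fitness is nearly nondecreasing and that the fitness variance is small at most times. The first fact provides a supermartingale for each mutant family. The second makes mutations on atypical parents negligible. Together they control all small families at once.

The logarithmic size of each remaining family is the integral of its fitness relative to the mean. Because the sizes add up to $N$, the integrated mean fitness must then be an upper envelope of lines. The same description shows that jumps of the mean fitness can be foreseen. New mutants therefore almost always meet a constant environment, which leads to the Poisson limit.

\subsubsection*{Rates and test functions}
Fix $T>0$, measure time in units of $L/\ph$, and drop the index $N$. Mutations now arrive at rate $\lambda_N/\ph$. Let $T_i$ be the birth time of type $i$, and put
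\[
Y_i:=\ph X_i,\quad x_i:=\frac{Y_i}\alpha,\quad F:=\sum_ix_im_i,\quad V:=\sum_ix_i(m_i-F)^2,\quad G(t):=\int_0^tF(u)\dd u .
\]
After its birth, $Y_i$ jumps by $\ph$ at rate $L\ph^{-2}Y_i\beta_i$ and by $-\ph$ at rate $L\ph^{-2}Y_i\delta_i$, where
\[
\beta_i=\sum_{j\ne i}x_j\big(1+\ph(m_i-m_j)^+\big),\qquad \delta_i=\sum_{j\ne i}x_j\big(1+\ph(m_j-m_i)^+\big)+\ph\kappa .
\]
Here $\kappa:=\lambda_N/(L\alpha)\to0$ accounts for losses by mutation. We have
\begin{equation}\label{eq:rates}
r_i:=\frac{\beta_i-\delta_i}\ph=m_i-F-\kappa,\qquad 1-x_i\le\delta_i\le1+\ph(F+\kappa),\qquad\beta_i\le1+\ph m_i .
\end{equation}
For $v\ge0$ and $y\in\ph\N_0$ let $f_v(y):=1-(1+\ph v)^{-y/\ph}$. This is the usual scale function of a biased random walk. It is nondecreasing in $v$ and in $y$, its increments in $y$ are at most $\ph v$, and
\begin{equation}\label{eq:fbounds}
\frac{vy}{1+vy}\le f_v(y)\le1-e^{-vy}\le vy .
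\end{equation}
For differentiable $v=v(t)$, direct computation shows that $f_{v(t)}(Y_i(t))$ has drift
\begin{equation}\label{eq:drift}
\frac{Y_i\,(1-f_v(Y_i))}{1+\ph v}\,\big[\dot v+Lv\,(r_i-\delta_iv)\big].
\end{equation}

\subsubsection*{Fisher's theorem and localization}
A replacement of type $j$ by type $i$ changes $F$ by $(m_i-m_j)/N$. Since $\sum_{i,j}x_ix_j((m_i-m_j)^+)^2=V$, we obtain
\begin{equation}\label{eq:fisher}
F(t)=L\int_0^tV(u)\dd u+\frac1N\sum_{i\ge1:\,T_i\le t}A_i+M(t)
\end{equation}
with a local martingale $M$. As long as $\ph m_i\le1$ for all types, $\mathrm d\langle M\rangle\le3\alpha^{-1}LV\dd t$.

Let $K$ be the largest multiple of $\ph$ not exceeding $\min(K_N,\log\log L,\log(1/\ph))$. Then $K\to\infty$. Define
\[
\tau_i:=\inf\{t\ge0:Y_i(t)\ge K\},\qquad D(t):=\sum_{i:\,T_i\le t<\tau_i}(1+m_i)Y_i(t).
\]
Let $\rho$ be the minimum of $T$ and the first time at which $F>K$, or $|M|>\alpha^{-1/4}$, or $D>L$, or a type with $\ph m_i>1$ is born. Before $\rho$ we have $\beta_i,\delta_i\le2$. From \eqref{eq:fisher} we get the two facts announced above:
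\begin{equation}\label{eq:mono}
F(t)\ge F(u)-2\alpha^{-1/4}\quad(u\le t<\rho),\qquad\qquad\int_0^\rho V(t)\dd t\le\frac{K+1}L .
\end{equation}
Finally, let
\[
\cC:=\{i\ge1:\tau_i\le\rho\},\qquad\cC_0:=\cC\cup\{0\},\qquad\Delta_i:=m_{p(i)}-F(T_i-).
\]

\subsection{Small families, roofs, arrivals and walls}
The following four propositions are proved in Section~\ref{sec:proofs}.

\begin{prop}[Small families]\label{prop:small}
\leavevmode
\begin{enumerate}[a)]
\item We have $\E|\cC|=O(1)$, $\max_{i\in\cC}A_i=\OP(1)$ and $\max_{i\in\cC}|\Delta_i|=\oP(1)$. Both $\max_{i\in\cC}m_i$ and $\sup_{t\le\rho}F(t)$ are at most $\sum_{i\in\cC}A_i+\oP(1)$.
\item W.h.p.\ $\rho=T$, $\cC=\{i\ge1:T_i\le T,\ \tau_i<\infty\}$, and $\tau_i<T_i+L^{-1/4}$ for all $i\in\cC$.
\end{enumerate}
\end{prop}

\begin{prop}[Roofs]\label{prop:roofs}
Let $J_0:=1-G$, and $J_i(t):=\int_{T_i}^{t\vee T_i}(m_i-F(u))\dd u$ for $i\ge1$.
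\begin{enumerate}[a)]
\item For $\eps>0$, w.h.p.\ every $i\in\cC$ satisfies $Y_i>K/2$ on $[\tau_i,t_i')$, where $t_i':=T\wedge\inf\{t\ge\tau_i:r_i(t)<\eps\}$.
\item $\max_{i\in\cC_0}\sup_{t\le T}|L^{-1}\log^+Y_i(t)-J_i(t)^+|=\oP(1)$.
\item $\sup_{t\le T}|\max_{i\in\cC_0}J_i(t)-1|=\oP(1)$.
\end{enumerate}
\end{prop}

\begin{prop}[Arrivals]\label{prop:poisson}
The point process $\sum_{i\in\cC}\delta_{(T_i,A_i)}$ converges in distribution, in the weak topology, to a Poisson process on $[0,T]\times[0,\infty)$ with intensity $\Lambda$.
\end{prop}

\begin{prop}[Walls]\label{prop:walls}
Fix $0\le c<c'\le1$, $\eps,\eta\in(0,1)$ and $t_0\in[0,T-\eta]$. The following hold w.h.p.
\begin{enumerate}[a)]
\item There are no $i\in\cC$ and $u<t\le\tau_i$ with $Y_i(u)\ge\ph^c$ and $Y_i(t)\le\ph^{c'}$.
\item Let $i\in\cC_0$ satisfy $\tau_i\le t_0$, $m_i-F(t_0)\le-2\eps$ and $Y_i(t_0)\le\alpha^{\eps\eta/2}$. Then $Y_i(t_0+\eta)=0$, and there are no $t_0\le u<t\le T$ with $Y_i(u)\le\ph^{c'}$ and $Y_i(t)\ge\ph^c$.
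\end{enumerate}
\end{prop}

\subsection{Proof of Propositions~\ref{prop:small}--\ref{prop:walls}}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
1. \emph{A supermartingale for each family.} For $i\ge1$ with $T_i\le\rho$ let
\[
\theta_i:=2(1+A_i+|\Delta_i|),\qquad S_i(t):=f_{\theta_i}\big(Y_i(t\wedge\tau_i\wedge\rho)\big).
\]
Sums involving $\theta_i$ or $S_i$ run over these types. For $T_i\le t<\tau_i\wedge\rho$ we have $\delta_i\ge1/2$, and $r_i\le A_i+|\Delta_i|+2\alpha^{-1/4}$ by \eqref{eq:mono}. Hence
\begin{equation}\label{eq:gap}
r_i-\delta_i\theta_i\le-1/2 .
\end{equation}
By \eqref{eq:drift}, $S_i$ is a supermartingale from time $T_i$ on. It satisfies $S_i(T_i)\le\ph\theta_i$, and $S_i(\tau_i)\ge1/2$ if $i\in\cC$.

For a property $\mathcal P$ of a type that is known at its birth, put $\nu[\mathcal P]:=\E\sum_i\ph\theta_i\1\{i\text{ has }\mathcal P\}$. The maximal inequality gives
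\begin{equation}\label{eq:count}
\E\,\#\{i:\ i\text{ has }\mathcal P,\ \textstyle\sup_tS_i(t)\ge1/2\}\le2\nu[\mathcal P].
\end{equation}
Mutations with parent $p$ and increment in $\mathrm da$ occur at rate $\lambda_N\ph^{-1}x_p\gamma(\mathrm da)$. By \eqref{eq:mono} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\int_0^\rho\sum_px_p|m_p-F|\dd t\le\sqrt{T(K+1)/L}\to0 .
\end{equation}
The compensation formula therefore yields, for a predictable set $\mathcal B\subset[0,T]$ with Lebesgue measure $|\mathcal B|$, a Borel set $B$ and $\eps>0$,
\begin{equation}\label{eq:nu}
\nu[T_i\in\mathcal B,\,A_i\in B]\le2\lambda_N\,\E|\mathcal B|\int_B(1+a)\gamma(\mathrm da)+o(1),\qquad\nu[|\Delta_i|>\eps]\to0 .
\end{equation}
In particular $\nu[\text{all}]=O(1)$ and $\nu[\theta_i>K]\to0$. The first three assertions of a) follow from \eqref{eq:count} and \eqref{eq:nu}.

2. \emph{Removing the localization.} For each stopping time $\sigma$ we have $\E\sum_iS_i(\sigma)\le\nu[\text{all}]$. Thus $\sup_t\sum_iS_i(t)=\OP(1)$. By \eqref{eq:count}, w.h.p.\ every type has $\theta_i\le K$ or $\sup S_i<1/2$. In both cases \eqref{eq:fbounds} gives $\theta_iY_i(t)\le(1+K^2)S_i(t)$ for $t\le\rho$ with $t<\tau_i$. Moreover,
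\begin{equation}\label{eq:mtheta}
1+m_i\le(1+F(T_i-))\,\theta_i\le(1+K)\,\theta_i .
\end{equation}
Hence $\sup_{t\le\rho}D(t)=\OP(K^3)=\oP(L)$.

Let $m^*(t):=\max\{m_i:\tau_i\le t\}$. Then $F\le m^*+D/\alpha$. Since $m_i=F(T_i-)+\Delta_i+A_i$, the jump of $m^*$ at $\tau_i\le\rho$ is at most $A_i+|\Delta_i|+\sup_{t\le\rho}D(t)/\alpha$. Summing over $i\in\cC$ proves the rest of a). In particular $\sup_{t\le\rho}F(t)<K$ w.h.p.

Next, $\langle M\rangle_\rho\le3(K+1)/\alpha$, so $\sup_{t\le\rho}|M(t)|<\alpha^{-1/4}$ w.h.p. Finally, a type with $T_i\le\rho$ and $\ph m_i>1$ has $\theta_i\ge2(m_i-K)\ge1/\ph$. The expected number of such types is at most $\nu[\theta_i>K]\to0$. Thus $\rho=T$ w.h.p.

3. \emph{Families are decided quickly.} Let $\theta_i\le K$ and $T_i\le t<\tau_i\wedge\rho$. Then $1-S_i\ge e^{-K^2}$, $\ph\theta_i\le1$ and $\theta_iY_i\ge S_i$. By \eqref{eq:drift} and \eqref{eq:gap}, the drift of $S_i$ is at most $-\frac14Le^{-K^2}S_i\le-\sqrt L\,S_i$. So $e^{\sqrt L(t-T_i)}S_i(t)$, stopped at $\tau_i\wedge\rho$, is still a supermartingale. For any stopping times $\sigma_i\in[T_i,\tau_i\wedge\rho]$ it follows that
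\begin{equation}\label{eq:pending}
\begin{split}
&\E\sum_iS_i(\sigma_i)\1\{\sigma_i\ge(T_i+L^{-1/4})\wedge T\}\\
&\qquad\le\nu[\theta_i>K]+\nu[T_i>T-L^{-1/4}]+e^{-L^{1/4}}\nu[\text{all}]\to0 .
\end{split}
\end{equation}
Take $\sigma_i=\tau_i\wedge\rho$. We see that w.h.p.\ $\tau_i<T_i+L^{-1/4}$ for all $i\in\cC$, and that $\sum_{i:\tau_i>T}S_i(T)=\oP(1)$. If $S_i(T)<1/2$ and $\rho=T$, then $\theta_iY_i(T)\le2S_i(T)$. By the first inequality in \eqref{eq:mtheta} and part a), this gives $D(T)=\oP(1)$.

At all times $r_i\le m_i(1-x_i)\le m_i\delta_i$. Hence $f_{1+m_i}(Y_i)$ is a supermartingale on all of $[T_i,\infty)$. Given the history up to $T$, the probability that some type with $T_i\le T<\tau_i$ ever reaches $K$ is therefore at most $2D(T)$. This completes the proof of b).
\end{proof}

Since $|\cC|$ is tight, statements about the behaviour of all $i\in\cC$ after $\tau_i$ need only be proved for the $n$-th type to reach $K$, for each fixed $n$. This type is known at the stopping time at which it does so.

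\begin{proof}[Proof of Proposition~\ref{prop:roofs}]
a) On $[\tau_i,t_i'\wedge\rho)$ we have $r_i\ge\delta_i\eps/2$. There $1-f_{\eps/2}(Y_i)$ is a supermartingale by \eqref{eq:drift}. The probability that $Y_i$ falls from $K$ to $K/2$ is thus at most $(1+\ph\eps/2)^{-K/(2\ph)}\to0$.

b) Let $Z_i:=L^{-1}\log(1+Y_i/\sqrt K)$ and $w_i:=Y_i/(\sqrt K+Y_i)$. Then $Z_i-L^{-1}\log^+Y_i\to0$ uniformly. The jumps of $LZ_i$ are $\log(1\pm\ph/(\sqrt K+Y_i))$. By Taylor expansion, on $[\tau_i,\rho)$ the process $Z_i$ has drift $w_ir_i+O(K^{-1/2})$, and its predictable quadratic variation grows at rate $O(1/L)$. On $[0,\tau_i]$ both $Z_i$ and $J_i$ are $\oP(1)$ if $i\in\cC$, while $Z_0(0)\to1=J_0(0)$. Doob's inequality gives, uniformly in $t\in[\tau_i,T]$ and $i\in\cC_0$,
\begin{equation}\label{eq:track}
Z_i(t)=J_i(\tau_i)+\int_{\tau_i}^tw_i\,(m_i-F)\dd u+\oP(1).
\end{equation}
Here $|m_i-F|=\OP(1)$, and $w_i\ge1-2K^{-1/2}$ whenever $Y_i\ge K/2$.

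Fix $\eps>0$, and let $t_0':=0$ and $t_i'':=T\wedge\inf\{t\ge t_i':r_i(t)<-\eps\}$. Up to $t_i'$ we have $Z_i=J_i+\oP(1)$ by a). On $[t_i',t_i'')$ we have $|m_i-F|\le2\eps$ by \eqref{eq:mono}, and hence
\[
|Z_i-J_i|\le2\eps T+\oP(1).
\]
This bound persists after $t_i''$ until the first time that $Y_i<K/2$. At that time $Z_i=o(1)$. Also, $m_i-F<0$ after $t_i''$, again by \eqref{eq:mono}. So from that time on $Z_i=\oP(1)$ by \eqref{eq:track}, and $J_i\le2\eps T+\oP(1)$. In all cases $|Z_i-J_i^+|\le2\eps T+\oP(1)$, and $\eps$ was arbitrary.

c) Before $\rho$ we have $\alpha-L\le\sum_{i\in\cC_0}Y_i\le\alpha$. Since $|\cC_0|$ is tight, $\max_{i\in\cC_0}L^{-1}\log^+Y_i\to1$ uniformly in probability. Now apply b).
\end{proof}

For the proof of Proposition~\ref{prop:poisson}, fix $\eps\in(0,1)$. Call $t\in(0,T]$ \emph{calm} if every type with $Y_i(t-)>\alpha^{1-\eps^2}$ satisfies $|m_i-F(t-)|\le\eps$. The set of calm times is predictable.

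\begin{lemma}\label{lem:calm}
\leavevmode
\begin{enumerate}[a)]
\item W.h.p., $|F(u)-F(t-)|\le2\eps$ for all calm $t$ and all $u\in[t,(t+L^{-1/4})\wedge T]$.
\item The expected Lebesgue measure of the set of times that are not calm is at most $C\eps+o(1)$, where $C$ does not depend on $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Write $F(u)-F(t-)=\sum_ix_i(u)(m_i-F(t-))$. The types with $Y_i(t-)>\alpha^{1-\eps^2}$ contribute at most $\eps$ in absolute value. The functions $J_i$ are Lipschitz with a tight constant. So by Proposition~\ref{prop:roofs} b), w.h.p.\ all other types in $\cC_0$ have $x_i(u)\le\alpha^{-\eps^2/2}$, simultaneously for all such $t$ and $u$. They contribute $\oP(1)$. On $\{\rho=T\}$ the types outside $\cC_0$ contribute at most $(1+K)L/\alpha$.

b) Let $i\in\cC_0$. Suppose that $t<t'$ both satisfy $Y_i(\cdot-)>\alpha^{1-\eps^2}$ and $m_i-F(\cdot-)>\eps$. By \eqref{eq:mono}, $J_i$ has slope at least $\eps-o(1)$ on $[t,t']$. By Proposition~\ref{prop:roofs} b), $J_i(t')-J_i(t)\le\eps^2+\oP(1)$. So $t'-t\le\eps+\oP(1)$. The case $m_i-F<-\eps$ is symmetric. The measure in question is thus at most $2\eps|\cC_0|+\oP(1)$. It is also bounded by $T$, and $\E|\cC_0|=O(1)$.
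\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Let $g:[0,T]\times[0,\infty)\to[0,1]$ be continuous, and put $g_i:=g(T_i,A_i)$ and $\Pi:=\prod_{i\in\cC}(1-g_i)$. It suffices to show that $\E\Pi\to e^{-\Lambda(g)}$, where $\Lambda(g):=\int_{[0,T]\times[0,\infty)}g\dd\Lambda$. Below, $c(\eps)$ denotes quantities that do not depend on $N$ and vanish as $\eps\to0$.

1. Call a type $i\ge1$ \emph{regular} if $T_i\le\rho$, $T_i$ is calm, $|\Delta_i|\le\eps$ and $A_i\le1/\eps$. By \eqref{eq:count}, \eqref{eq:nu} and Lemma~\ref{lem:calm} b),
\begin{equation}\label{eq:irreg}
\P(\text{some }i\in\cC\text{ is not regular})\le c(\eps)+o(1).
\end{equation}
Let $v^\pm(a):=(a\pm4\eps)^+$. For regular $i$ define
\[
\sigma_i:=\tau_i\wedge\rho\wedge\inf\{t\ge T_i:|F(t)-F(T_i-)|>2\eps\},\qquad u_i^\pm(t):=f_{v^\pm(A_i)}(Y_i(t\wedge\sigma_i)).
\]
On $[T_i,\sigma_i)$ we have $|r_i-A_i|\le3\eps+\kappa$, and $\delta_i\to1$ uniformly by \eqref{eq:rates}. So by \eqref{eq:drift} the drift of $u_i^+$ is nonpositive and that of $u_i^-$ is nonnegative.

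2. Put $\Pi^\pm(t):=\prod_{i\text{ regular}}(1-g_iu_i^\pm(t))$, where unborn types contribute the factor $1$. Let
\[
I^\pm(t):=\lambda_N\int_0^{t\wedge\rho}\1_{\{u\text{ calm}\}}\sum_{p:\,|m_p-F(u)|\le\eps}x_p(u)\int_{[0,1/\eps]}\frac{g(u,a)\,v^\pm(a)}{1+\ph v^\pm(a)}\,\gamma(\mathrm da)\dd u .
\]
Then $I^\pm\le\lambda_NT(\bar a+4)$. By Lemma~\ref{lem:calm} b), \eqref{eq:cs} and $\P(\rho=T)\to1$,
\begin{equation}\label{eq:comp}
\E|I^\pm(T)-\Lambda(g)|\le c(\eps)+o(1).
\end{equation}

Each transition changes at most two factors of $\Pi^\pm$. Accordingly, the drift of $\Pi^\pm$ has three parts.
\begin{itemize}
\item Births of regular types contribute $-\Pi^\pm\dot I^\pm$, because $f_v(\ph)=\ph v/(1+\ph v)$.
\item The drifts of the existing factors give a contribution that is nonnegative for $\Pi^+$ and nonpositive for $\Pi^-$, by step 1.
\item A transition that changes two factors adds a cross term of size $O(\ph^2)$, for fixed $\eps$. It is either a mutation or a replacement between two types that have not yet reached $K$. Since $D\le L$ before $\rho$, the total rate of such transitions is at most $\lambda_N/\ph+2L^3/(\alpha\ph^2)$. They contribute $O(\ph+L^3/\alpha)=o(1)$.
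\end{itemize}
It follows that
\begin{equation}\label{eq:expmart}
\E\big[\Pi^+(T)e^{I^+(T)}\big]\ge1-o(1),\qquad\E\big[\Pi^-(T)e^{I^-(T)}\big]\le1+o(1).
\end{equation}

3. By Lemma~\ref{lem:calm} a) and Proposition~\ref{prop:small} b), w.h.p.\ every regular $i\in\cC$ has $\sigma_i=\tau_i$, and every regular $i\notin\cC$ has $\sigma_i\ge(T_i+L^{-1/4})\wedge T$. In the first case $u_i^+(T)\ge f_{4\eps}(K)\to1$. Thus $\Pi^+(T)\le\Pi+\oP(1)$ outside the event in \eqref{eq:irreg}. Since $v^-(A_i)\le\theta_i$, \eqref{eq:pending} gives
\[
\Pi^-(T)\ge\Pi-\sum_{i\notin\cC\text{ regular}}S_i(\sigma_i)=\Pi-\oP(1).
\]
Inserting these bounds and \eqref{eq:comp} into \eqref{eq:expmart}, we obtain $|e^{\Lambda(g)}\E\Pi-1|\le c(\eps)+o(1)$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walls}]
a) By \eqref{eq:count} we may restrict to types with $\theta_i\le K$. We apply the maximal inequality to $S_i$ twice, using \eqref{eq:fbounds}. Given the history at time $T_i$, the probability that $Y_i$ reaches $\ph^c$ by time $\tau_i\wedge\rho$ is at most $(1+K)\ph^{1-c}$. From a later state with $Y_i\le\ph^{c'}$, the probability of $i\in\cC$ is at most $2\theta_i\ph^{c'}$. The expected number of offending types is therefore at most $2(1+K)\ph^{c'-c}\nu[\text{all}]$. This tends to $0$ because $K\le\log(1/\ph)$.

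b) The hypotheses on $i$ are known at time $t_0$. By \eqref{eq:mono}, $r_i\le-\eps$ on $[t_0,\rho)$, so $Y_i$ is a supermartingale there. The upcrossing in b) thus has probability at most $\ph^{c'-c}+o(1)$. Likewise $Y_i$ exceeds $\alpha/2$ before $\rho$ with probability at most $2\alpha^{-1/2}$, and until it does we have $\delta_i\ge1/2$. The function
\[
v(t):=\frac{2\eps}{e^{\eps L(t_0+\eta-t)}-1},\qquad t_0\le t<t_0+\eta,
\]
solves $\dot v=Lv(\eps+v/2)$. By \eqref{eq:drift}, $f_{v(t)}(Y_i(t))$ is a supermartingale when stopped at $\rho$ and at the first time that $Y_i>\alpha/2$. As $t\uparrow t_0+\eta$ we have $f_{v(t)}(\ph)\to1$. Hence type $i$ is alive at time $t_0+\eta$ with probability at most $v(t_0)\alpha^{\eps\eta/2}+o(1)$, which tends to $0$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:many}}
1. By Proposition~\ref{prop:poisson} and Skorokhod's representation theorem, we may realize all models on one probability space so that the point processes converge a.s. Every subsequence has a further subsequence along which the assertions of Propositions~\ref{prop:small}, \ref{prop:roofs} and~\ref{prop:walls}, for all rational parameters, hold in the almost sure sense. That is, the $\oP(1)$ terms tend to $0$ a.s., and the events of high probability occur eventually. We argue pathwise along such a subsequence.

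Relabel the elements of $\cC_0$ as $n=0,1,\dots$ in order of birth. Their number is eventually constant, $(T_n,A_n)\to(\mathsf T_n,\mathsf A_n)$ with $\mathsf A_n>0$ and $\mathsf T_n<T$, and the $m_n$ stay bounded. Put $\ell_0^N:\equiv0$ and
\[
\ell_n^N(t):=G(T_n)-1+m_n(t-T_n),\qquad n\ge1.
\]
Then $J_n=1+\ell_n^N-G$ on $[T_n,T]$, and Proposition~\ref{prop:roofs} c) becomes
\begin{equation}\label{eq:envelope}
G(t)=\max_{n:\,T_n\le t}\ell_n^N(t)+o(1)\qquad\text{uniformly on }[0,T].
\end{equation}

2. We show by induction that $\ell_n^N\to\ell_n$. Suppose this holds for all indices below $n$. The slopes are bounded and $G$ is nondecreasing. Hence there is $\eta>0$ such that on $[0,\mathsf T_n+\eta]$ the terms with index at least $n$ in \eqref{eq:envelope} are below $G-1/2$. So $G\to\mathsf G_{n-1}$ uniformly on this interval. By \eqref{eq:mono}, $F$ lies between the backward and the forward difference quotients of $G$, up to $o(1)$. Thus $F\to\mathsf G_{n-1}'$ locally uniformly away from the kinks, and in particular near $\mathsf T_n$. Consequently
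\[
m_n=F(T_n-)+\Delta_n+A_n\to\mathsf m_n,
\]
and $\ell_n^N\to\ell_n$.

It follows that $G\to\mathsf G$ uniformly on $[0,T]$, and that $F\to\mathsf F$ locally uniformly on $[0,T)$ away from the jumps of $\mathsf F$. By Proposition~\ref{prop:roofs} b),
\begin{equation}\label{eq:pospart}
L^{-1}\log^+Y_n\to z_n^+\qquad\text{uniformly on }[0,T].
\end{equation}
Each $z_n$ is positive just after $\mathsf T_n$, and $\log K_N=o(L)$. So every type in $\cC$ is eventually a contender. Conversely, since $K\le K_N$, every contender born by time $T$ belongs to $\cC$ by Proposition~\ref{prop:small} b). Our labels therefore agree with those of the theorem, and the left side of \eqref{eq:pospart} is $(\mathsf H_n^N)^+$.

3. We turn to the walls. Note that $Y_n=\ph^c$ corresponds to $\mathsf H_n^N=-c$. Let $n\ge1$. We have $\mathsf H_n^N=-1$ before $T_n$, and $\tau_n\to\mathsf T_n$. On a fixed neighbourhood of $\mathsf T_n$ we eventually have $r_n\ge\mathsf A_n/2$. By Proposition~\ref{prop:roofs} a) and \eqref{eq:pospart}, for each $t<\zeta_n\wedge T$ we eventually have $\mathsf H_n^N\ge0$ on $[\tau_n,t]$. There $\mathsf H_n^N$ is uniformly close to $z_n^+$. On $[0,\tau_n]$ we have $\mathsf H_n^N\le o(1)$, and the largest decrease of $\mathsf H_n^N$ tends to $0$ by Proposition~\ref{prop:walls} a). Thus $\mathsf H_n^N$ is nondecreasing near $\mathsf T_n$, up to a uniform error $o(1)$.

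Now let $n\ge0$ and $\zeta_n<T$. By concavity there is a rational $\eps\in(0,1)$ such that $z_n'\le-3\eps$ on a left neighbourhood of $\zeta_n$. For any small rational $\eta>0$, choose a rational $t_0<\zeta_n$ in this neighbourhood which is not a kink and satisfies $z_n(t_0)<\eps\eta/2$. By step 2, Proposition~\ref{prop:walls} b) applies. It shows that eventually $\mathsf H_n^N=-1$ after time $\zeta_n+\eta$. Together with \eqref{eq:pospart}, it also shows that $\mathsf H_n^N$ is nonincreasing on $[t_0,T]$, up to a uniform error $o(1)$.

4. Each of $F^N,\mathsf H_0^N,\mathsf H_1^N,\dots$ thus converges locally uniformly at the continuity points of its limit in $[0,T)$. Near each of the finitely many jumps of the limit it is monotone up to $o(1)$; for $F^N$ this is \eqref{eq:mono}. These two properties imply $M_1$ convergence on $[0,t]$ for every continuity point $t<T$ \citep[Theorem~12.5.1]{Whitt}. Contenders born after $T$ have height $-1$ on $[0,T]$, both before and in the limit. Since $T$ and the subsequence were arbitrary, the theorem follows. \qed

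\section{Discussion and outlook}\label{sec:disc}

\subsection{One picture for three regimes}
In the coordinates of Theorem~\ref{thm:many}, quasi-strong, moderate and quasi-weak selection have the same limit. The exponent $b$ enters only when walls and roofs are drawn on a common scale. The range \eqref{eq:range} is bounded on one side by strong selection, which is treated by \citet{HGSTW}. On the other side $N\ph_N$ stays bounded, the frequencies follow a Wright--Fisher diffusion, and there is no deterministic roof. The assumption $\bar a<\infty$ is exactly the condition for $\Lambda$ to produce finitely many contenders in finite time.

\subsection{Open questions}
We have determined the rate of convergence only for a single sweep. With recurrent mutations we expect each line $\ell_n$ to be displaced by a random amount of order $1/L$, built from Gumbel variables as in Proposition~\ref{prop:phases}, but we have not proved this. The extensions to Cannings models and to the conditioned diffusion that are proposed by \citet{BHTW} are not treated here either. Section~\ref{sec:many} uses the Moran dynamics mainly through the drift formula \eqref{eq:drift} and the decomposition \eqref{eq:fisher}, so approximate versions of these two identities would be a natural starting point.

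\end{document}
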